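\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,esint}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ex}{\mathrm{Ex}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pressure prevents relaxation]{Existence of minimizers for Saint Venant--Kirchhoff membranes: pressure prevents relaxation}
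\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Saint Venant--Kirchhoff membrane without bending stiffness, closed or held along its boundary, under a uniform pressure. Its energy is not weakly lower semicontinuous and is usually replaced by the relaxed energy of tension-field theory.

We prove that, whenever the pressure is not zero, the wrinkled set of every relaxed minimizer has zero area. Hence the original energy has a minimizer, and its minimizing sequences are compact in $W^{1,4}$. There is no restriction on the size of the pressure, the shape of the membrane or the boundary data. At zero pressure the result is false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Membrane theories describe sheets so thin that bending can be neglected. A compressed membrane can shed its strain by forming finer and finer wrinkles, and this has long been the obstacle to an existence theory.

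We study the standard model of this kind, whose energy density is a positive definite quadratic form of the change of metric. It was obtained from three-dimensional elasticity in \cite{FRS} for plates and in \cite{Miara} for shells; see also \cite{Ciarlet}. The load is a uniform pressure, as in balloons and airbags.

Existence results for this model are of two types. Coutand \cite{Coutand} found minimizers for plane membranes whose boundary conditions keep them under tension, so that wrinkling does not arise. Otherwise one passes to the relaxed energy of tension-field theory \cite{Pipkin86,Pipkin94,Steigmann}, which is also the kind of energy produced by $\Gamma$-convergence \cite{LDR}. For pressure loads, relaxed minimizers are constructed in \cite{BBC}. They minimize the original energy only if their wrinkled set is negligible. The attainment results of convex integration \cite{DM} do not apply to wrinkles that carry tension, because the relaxed energy is strictly convex along the tension lines.

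We show that for every nonzero pressure the wrinkled set of every relaxed minimizer is negligible. Thus the original problem always has a solution, and minimizing sequences converge strongly up to subsequences (Theorem~\ref{thm:main}). The solution may have lobes and folds of finite size, but it has no infinitely fine wrinkles. To our knowledge, this is the first existence theorem for the unrelaxed model that allows arbitrary geometry, arbitrary boundary data and large loads.

The mechanism is an instability. The second variation of the volume contains one derivative across the tension lines, and in a wrinkled region that derivative is almost free. This was observed by Patil, Nordmark and Eriksson \cite{PNE} in a linearized analysis of smooth wrinkled states. High-frequency second variations also yield bang-bang properties in optimal control \cite{MNP}. Our difficulty is that the wrinkled set is only measurable and that a gradient cannot be perturbed on such a set alone. We therefore average the minimizer at scale $\rho$, which costs $o(\rho)$, and then gain $c\rho$ from the averaged map.

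Where the tension is positive, the gain comes from a helical perturbation whose phase is a stream function of the stress. Where it vanishes, we work on thin strips of adapted length. The equilibrium equation that appears there is a slender form of one derived formally for inextensible balloons in \cite{PS}. To pass to the limit in the strips we remove a defect measure by testing with a cut-off times a uniformly vanishing difference, as Paroni and Picchi Scardaoni do for transversely curved shells \cite{PPS}. The unstable mode has the shear-free kinematics of Vlasov's theory \cite{Vlasov}.

Sections~\ref{sec:prel} and~\ref{sec:prob} fix the notation and the problem, and Section~\ref{sec:avg} contains the averaging estimates. Wrinkles with and without tension are excluded in Sections~\ref{sec:tense} and~\ref{sec:free}. Section~\ref{sec:ex} proves the existence theorem. Two technical lemmas are in the appendix.

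\section{Preliminaries and notation}\label{sec:prel}

A dot denotes the Euclidean product of vectors or matrices, and $(x_1,x_2)^\perp=(-x_2,x_1)$. Symmetric matrices are identified with quadratic forms and ordered accordingly. Means are written $\fint$, or $\langle\cdot\rangle$ on an interval. The positive constants $c,C$ may change at each occurrence.

For a map $y$ from an oriented surface to $\R^3$ we set, in positively oriented coordinates,
\[
\cC(y)=\nabla y^T\nabla y,\qquad N(y)=\partial_1y\times\partial_2y,\qquad V(y)=\frac13\int y\cdot N(y)\,dx .
\]
If $y,z\in W^{1,4}$ and $z$ is compactly supported in a chart, integration by parts gives
\begin{equation}\label{vol}
V(y+z)-V(y)=\int_0^1\!\!\int z\cdot N(y+az)\,dx\,da .
\end{equation}

We fix a smooth radial kernel $\varphi\ge0$ of unit mass, supported in $B_{1/2}$ and positive on $\overline B_{1/3}$. We write $\varphi_\rho=\rho^{-2}\varphi(\cdot/\rho)$ and $f_\rho=\varphi_\rho*f$. For a unit vector $e$, let
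\[
R(p,e,\ell,\rho)=\{p+x_1e+x_2e^\perp:\ |x_1|<\ell,\ |x_2|<\rho\}.
\]

\section{The problem}\label{sec:prob}

Let $M$ be a compact connected Lipschitz domain in a smooth oriented surface; $\partial M$ may be empty. Let $g$ be a smooth Riemannian metric on $M$. Let $\bA$ be a smooth elasticity tensor, symmetric and positive definite on symmetric $2$-tensors, into which we absorb the thickness and the area element. The energy under the pressure $\Pi\in\R$ is
\[
\cI(y)=\int_M w(x,\cC(y))\,dx-\Pi V(y),\qquad w(x,G)=\tfrac14\bA(x)(G-g(x))\cdot(G-g(x)).
\]
It is defined on the class $\mathcal A$ of maps $y\in W^{1,4}(M;\R^3)$ that agree on $\partial M$ with a given $y_0\in W^{1,4}$. If $\partial M=\emptyset$, then $\cI$ is translation invariant and we normalize $y$ to have zero mean.

\subsection{The relaxed problem}
A pair $(y,G)$ is \emph{admissible} if $y\in\mathcal A$, $G\in L^2$ and $G\ge\cC(y)$ a.e. We set
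\[
\cJ(y,G)=\int_Mw(x,G)\,dx-\Pi V(y).
\]
Minimization in $G$ gives Pipkin's relaxed energy \cite{Pipkin94}. Clearly $\cI(y)=\cJ(y,\cC(y))$. The \emph{wrinkled set} of a pair is $\{G\neq\cC(y)\}$.

\begin{lemma}\label{lem:EL}
Every minimizing sequence of $\cJ$ has a subsequence converging weakly in $W^{1,4}\times L^2$ to a minimizer. If $(y,G)$ is a minimizer and $F=\nabla y$, $S=\bA(G-g)$, $P=FS$, then
\begin{equation}\label{EL}
S\ge0,\qquad S\cdot(G-F^TF)=0,\qquad -\dv P=\Pi N(y).
\end{equation}
Moreover, at a.e.\ point and for all matrices $F'$, $G'$ with $G'$ symmetric,
\begin{multline}\label{breg}
w(G')-w(G)-P\cdot(F'-F)\\=\tfrac12S\cdot(G'-F'^TF')+\tfrac12|(F'-F)S^{1/2}|^2+\tfrac14\bA(G'-G)\cdot(G'-G).
\end{multline}
\end{lemma}

\begin{proof}
We have $w(x,G)\ge c|G|^2-C$, $|\nabla y|^2\le\tr G$ and $|V(y)|\le C\|y\|_{W^{1,4}}^3$, so $\cJ$ is coercive. The constraint is convex and $V$ is weakly continuous, so the direct method applies. The first two relations in \eqref{EL} express the pointwise minimality of $w(x,\cdot)$ on $\{G\ge F^TF\}$. For the third, differentiate $\cJ$ at $a=0$ along the admissible pairs $(y+az,\,G+\cC(y+az)-\cC(y))$. Identity \eqref{breg} follows by expanding $w$ and using $S\cdot G=S\cdot F^TF$.
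\end{proof}

By \eqref{EL}, the wrinkled set of a minimizer is, up to a null set, the union of
\begin{align*}
\Omega_1&=\{S=T\,e\otimes e,\ \ G-F^TF=d\,e^\perp\otimes e^\perp\ \text{ for some }T,d>0,\ |e|=1\},\\
\Omega_2&=\{S=0,\ g-F^TF>0\},\qquad
\Omega_3=\{S=0,\ g-F^TF\text{ has rank one}\}.
\end{align*}

\section{Averaging}\label{sec:avg}

In Sections~\ref{sec:avg}--\ref{sec:free} we assume $\Pi>0$ and fix a minimizer $(y,G)$ of $\cJ$. We work in an isothermal chart onto a disc $U$, so that $g=\lambda^2\Id$ with $\lambda$ smooth and bounded above and below. Fix discs $U'\Subset U''\Subset U$ and a function $\chi\in C_c^\infty(U)$ equal to $1$ near $\overline{U''}$. Our aim is to show that each $\Omega_i\cap U'$ is null. Set
\begin{align*}
d(x,x')={}&S(x)\cdot(G-F^TF)(x')+|(F(x')-F(x))S(x)^{1/2}|^2\\&+|G(x')-G(x)|^2+|S(x')-S(x)|^2 .
\end{align*}

\begin{lemma}\label{lem:avg}
As $h\to0$ we have $\int_{U''}d(x,x+h)\,dx=o(|h|)$. For small $\rho$ there is an admissible pair that equals $(y_\rho,G_\rho)$ on $U''$ and has energy at most $\min\cJ+o(\rho)$.
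\end{lemma}

\begin{proof}
Let $\psi_h(x)=x+\chi(x)h$, $y^h=y\circ\psi_h$ and $G^h=\nabla\psi_h^T(G\circ\psi_h)\nabla\psi_h$. The pair $(y^h,G^h)$ is admissible and $V(y^h)=V(y)$. A change of variables shows that $h\mapsto\int w(x,G^h)$ is smooth. It is minimal at $h=0$, so its increment is $O(|h|^2)$. Furthermore
\begin{equation}\label{diff}
\|y^h-y-\chi Fh\|_{L^4}=o(|h|).
\end{equation}
Since $N(y)\cdot Fh=0$, \eqref{EL} gives
\[
\int P\cdot\nabla(y^h-y)=\Pi\int N(y)\cdot(y^h-y)=o(|h|).
\]
Integrating \eqref{breg} with $(F',G')=(\nabla y^h,G^h)$ bounds the first three terms of $d$. The fourth is controlled by the third up to $C|h|^2(1+|G|^2)$.

Now average $(y^h,G^h)$ against $\varphi_\rho(h)\,dh$. By convexity, the resulting pair is admissible and its elastic energy exceeds that of $G$ by at most $O(\rho^2)$. By \eqref{diff} and the symmetry of $\varphi$, its first component is $y+o(\rho)$ in $L^4$. By \eqref{vol}, the volume changes by $o(\rho)$.
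\end{proof}

We write $Y=y_\rho$ and
\[
\cQ=G_\rho-\cC(Y)\ge0,\qquad D_\rho(x)^2=\fint_{B_\rho(x)}\fint_{B_\rho(x)}d(x',x'')\,dx'dx''.
\]
Lemma~\ref{lem:avg} gives $\int D_\rho^2=o(\rho)$ on a neighbourhood of $\overline{U'}$.

\begin{lemma}\label{lem:rel}
Near $\overline{U'}$ we have, for $i=1,2$,
\begin{gather*}
S_\rho\cdot\cQ\le CD_\rho^2,\qquad |P_\rho-\nabla Y S_\rho|\le CD_\rho|S_\rho|^{1/2},\\
\rho|\nabla G_\rho|+\rho|\nabla S_\rho|+\rho|(\partial_i\nabla Y)S_\rho^{1/2}|\le CD_\rho .
\end{gather*}
\end{lemma}

\begin{proof}
The matrix $\cQ$ is the average of $G-F^TF$ plus the covariance of $F$. Hence $S(x')\cdot\cQ(x)\le\int d(x',x'')\varphi_\rho(x-x'')\,dx''$, and we average in $x'$. For the second estimate, apply the Cauchy--Schwarz inequality to
\[
(P_\rho-\nabla YS_\rho)(x)=\iint(F(x')-F(x''))S(x')\,\varphi_\rho(x-x')\varphi_\rho(x-x'')\,dx'dx''.
\]
For the last, note that $\int\nabla\varphi_\rho=0$. We may therefore subtract the value at $x'$ inside each differentiated convolution, square, and average in $x'$.
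\end{proof}

By a \emph{gain} in a set we mean the decrease of $\cJ$ produced by an admissible modification of $(Y,G_\rho)$ inside that set. Gains in disjoint sets add up, and by Lemma~\ref{lem:avg} their sum is $o(\rho)$.

\begin{lemma}\label{lem:nogain}
Let $\rho_j,\ell_j\to0$. Let $E$ be the set of points $p\in U'$ for which there is $c>0$ such that, for all large $j$, a gain $c\rho_j\ell_j^2$ is possible in $B_{\ell_j}(p)$ with $\rho=\rho_j$. Then $E$ is null.
\end{lemma}

\begin{proof}
Otherwise the same $c$ and the same threshold for $j$ work on a set of positive outer measure. A maximal $2\ell_j$-separated subset of it has at least $c'\ell_j^{-2}$ points. The total gain is then at least $cc'\rho_j$, which is impossible.
\end{proof}

\section{Wrinkles under tension}\label{sec:tense}

\begin{proposition}\label{prop:1}
The set $\Omega_1\cap U'$ is null.
\end{proposition}

\begin{proof}
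\emph{Step 1: choice of the point.} Let $L\in\mathbb N$ and $\ell=L\sqrt\rho$. By Fubini's theorem, $\rho^{-1}\fint_{B_{2\ell}(p)}D_{2\rho}^2\to0$ in $L^1(U')$ as a function of $p$. Along a sequence $\rho_j\to0$, this holds for a.e.\ $p$ and every $L$. Since $D_\rho(x)\le4D_{2\rho}(x')$ for $|x-x'|\le\rho$, at such a point and along this sequence
\begin{equation}\label{Dsmall}
\fint_{B_\ell(p)}D_\rho^2=o(\rho),\qquad \sup_{B_\ell(p)}D_\rho=o(1).
\end{equation}
Take such a $p\in\Omega_1$ that is also a Lebesgue point of $F$, $G$ and $N(y)$ in the $L^2$ sense. A subscript $0$ denotes values at $p$. Since
\[
T_0|F_0e_0|^2=S_0\cdot G_0=S_0\cdot g(p)+S_0\cdot\bA^{-1}S_0>0,
\]
we may set $\ba=F_0e_0/|F_0e_0|$. The constants below depend on $p$ but not on $L$.

\emph{Step 2: the phase.} Let $\phi\in H^1_0(B_{2\ell}(p))$ solve $-\Delta\phi=\Pi\,\ba\cdot N(y)$. Because $\ba\cdot N(y)(p)=0$, we have $\|\nabla\phi\|_{L^2}=o(\ell^2)$. Hence
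\begin{equation}\label{phi}
\fint_{B_\ell(p)}|\nabla\phi_\rho|^2=o(\rho),\qquad\sup_{B_\ell(p)}|\nabla\phi_\rho|\le C\rho^{-1}\|\nabla\phi\|_{L^2}=o(1).
\end{equation}
Put $b=P_\rho^T\ba$. By \eqref{EL}, the field $b-\nabla\phi_\rho$ is divergence free. It therefore equals $(\nabla t)^\perp$ on $B_\ell(p)$ for a smooth function $t$, and $b\cdot\nabla t=\nabla\phi_\rho\cdot\nabla t$.

\emph{Step 3: the perturbation.} Let $\Theta$ be a smooth cut-off supported in a small neighbourhood of $(F_0,G_0)$ and equal to $1$ near that point. Let $\zeta\in C_c^\infty(B_\ell(p);[0,1])$ equal $1$ on $B_{\ell/2}(p)$, with $|\nabla\zeta|\le C/\ell$. Put $\eta=\zeta\,\Theta(\nabla Y,G_\rho)$. Since $p$ is a Lebesgue point, $\int\eta^2\ge c\ell^2$ for small $\rho$.

The following estimates hold on the support of $\eta$. By \eqref{Dsmall} we have $\fint_{B_\rho(x)}|G|\le C$ there. So $\rho|\nabla^2Y|\le C$, and $\tilde S=\bA(G_\rho-g)$ equals $S_\rho+O(\rho)$. Let $(e,e^\perp)$ be the eigenbasis of $\cQ$ close to $(e_0,e_0^\perp)$. Then $\cQ\ge\frac{d_0}2e^\perp\otimes e^\perp$, and Lemma~\ref{lem:rel} gives $|S_\rho e^\perp|\le CD_\rho$. Set $\tau=\nabla YS_\rho e_0$. By the same lemma,
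\begin{equation}\label{btau}
b=\beta_1e+O(D_\rho),\qquad\tau=\beta_2\,\partial_eY+O(D_\rho),\qquad \rho|\nabla\tau|+\rho|(\partial_i\nabla Y)b|\le CD_\rho,
\end{equation}
with $c\le\beta_1,\beta_2\le C$. Let $n_1,n_2$ be orthonormal vectors depending smoothly on $\tau$, with $n_1\times n_2=\tau/|\tau|$. Define
\[
z=a\rho\,\eta\,\big(\cos(t/\rho)\,n_1+\sin(t/\rho)\,n_2\big),\qquad 0<a\le1 .
\]
Then $|\nabla z|\le Ca$. We estimate $\nabla z\,b$ by \eqref{btau} and Step 2, and we differentiate the identity $z\cdot\tau=0$. This gives
\begin{equation}\label{zest}
|\partial_ez|\le C(\rho/\ell+D_\rho+|\nabla\phi_\rho|),\qquad|\partial_eY\cdot\partial_{e^\perp}z|\le CD_\rho .
\end{equation}

\emph{Step 4: the gain.} Let $\Delta^\pm=\cC(Y\pm z)-\cC(Y)$. Using components in the basis $(e,e^\perp)$, put
\[
G^\pm=G_\rho+\Delta^\pm-\Delta^\pm_{22}\,e^\perp\otimes e^\perp .
\]
Fix $a$ so small that $|\Delta^\pm_{22}|\le d_0/2$. Then both pairs $(Y\pm z,G^\pm)$ are admissible. In the sum of their energies the terms linear in $z$ cancel:
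\begin{align*}
w(G^+)+w(G^-)-2w(G_\rho)&\le\tilde S_{11}|\partial_ez|^2+2\tilde S_{12}\,\partial_ez\cdot\partial_{e^\perp}z+C\sum_\pm\big(|\Delta_{11}^\pm|^2+|\Delta^\pm_{12}|^2\big)\\
&\le C\big(\rho^2/\ell^2+D_\rho^2+|\nabla\phi_\rho|^2\big).
\end{align*}
Here we used \eqref{zest} and $|\tilde S_{12}|\le C(D_\rho+\rho)$. By \eqref{vol},
\begin{align*}
V(Y+z)+V(Y-z)-2V(Y)&=\int(\partial_2z\times z)\cdot\partial_1Y-(\partial_1z\times z)\cdot\partial_2Y\\
&=a^2\rho\int\eta^2\Big(\frac{\tau}{|\tau|}\cdot\nabla Y(\nabla t)^\perp+O(D_\rho)\Big).
\end{align*}
The last bracket is close to $T_0|F_0e_0|^2>0$. In view of \eqref{Dsmall} and \eqref{phi}, one of the two signs gives a gain of at least $(c-CL^{-2}-o(1))\rho\ell^2$ in $B_\ell(p)$. So for a.e.\ $p\in\Omega_1\cap U'$ there is an $L$ for which $p$ lies in the null set of Lemma~\ref{lem:nogain} with $\ell_j=L\sqrt{\rho_j}$.
\end{proof}

\section{Wrinkles without tension}\label{sec:free}

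\subsection{Slack in every direction}

\begin{proposition}\label{prop:2}
The set $\Omega_2\cap U'$ is null.
\end{proposition}

\begin{proof}
Let $p\in\Omega_2$ be a Lebesgue point of $F$ and $G$. There are fields $z\in C_c^\infty(B_1;\R^3)$, arbitrarily small in $C^1$, that increase the volume of $x\mapsto F(p)x$. Indeed, if $F(p)$ has rank $2$, $1$ or $0$, the first nontrivial term of \eqref{vol} is respectively linear, quadratic or cubic in $z$, and it takes both signs. Choose such a $z$ with $\cC(F(p)x+z)<g(p)$. On $B_\rho(p)$ we have $\nabla Y\to F(p)$ and $G_\rho\to g(p)$ uniformly. Adding $\rho z((x-p)/\rho)$ to $Y$ therefore preserves admissibility and gains $c\rho^3$. Apply Lemma~\ref{lem:nogain} with $\ell_j=\rho_j$.
\end{proof}

\subsection{Slack in one direction}

Once a point $p$ is fixed, we divide $y$ by $\lambda(p)$ and $G$ by $\lambda(p)^2$. This affects only the constants, and we write as if $g(p)=\Id$. Fix $\delta>0$ and let $E$ be the set of Lebesgue points of $F$ and $G$ in $\Omega_3\cap U'$ at which $\tr(g-F^TF)\ge4\delta$. We also fix $\kappa\in(0,1)$, to be chosen at the end, and set $\mu=\kappa\sqrt\rho$. Constants may depend on $\delta$ but not on $\kappa$.

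Let $p\in E$, and let $e\in\R^2$ and $\ba\in\R^3$ be unit vectors. Put
\[
q=|G-\Id|,\qquad f=f_{e,\ba}=1+q-\ba\cdot\partial_ey .
\]
From $F^TF\le(1+q)\Id$ we obtain
\begin{equation}\label{f}
q+|\partial_ey-\ba|^2\le2f,\qquad|\ba\cdot\partial_{e^\perp}y|^2\le2f,\qquad|1-\ba\cdot\partial_ey|\le3f .
\end{equation}
The quantity
\[
A_p(\ell,\rho)=\min_{e,\ba}\int_{R(p,e,\ell,\rho)}(f_{e,\ba}+\kappa\sqrt\rho)\,dx
\]
is continuous, and increasing in $\ell$ and $\rho$. For small $\rho$, we define $\ell=\ell_p(\rho)$ as the unique solution of $\ell A_p(\ell,\rho)=\rho^3$, and we set $\e=\rho/\ell$. Since $A_p\ge4\mu\ell\rho$,
\begin{equation}\label{cap}
\e^2\ge4\mu,\qquad\ell\le\kappa^{-1/2}\rho^{3/4}.
\end{equation}
Choose $e$ with $|F(p)e|=1$ and take $\ba=F(p)e$. This shows that $A_p(K\rho,\rho)=o(\rho^2)$ for every fixed $K$. Hence $\e\to0$ as $\rho\to0$.

In the next three lemmas, $p$ and $\rho$ are fixed, $\e$ is below a threshold depending on $\delta$, and $\tr\cQ(p)\ge3\delta$. We take $e,\ba$ optimal for $A_p(\ell,\rho)$ and use the coordinates
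\[
x=p+\ell s\,e+\rho r\,e^\perp .
\]
Define $\omega(s)^2=1+(\e\rho)^{-2}\int f$, where the integral is over the part of $R(p,e,\ell,\rho)$ with $|x_1-\ell s|<\rho$. The integral of $f$ over the whole rectangle is at most $\e\rho^2$. Therefore
\begin{equation}\label{om}
\omega\ge1,\qquad\int_{-1/2}^{1/2}\omega^2\,ds\le3,\qquad\e\omega^2\le2 .
\end{equation}

\begin{lemma}\label{lem:fib}
There are $0<\sigma<c_0\le\frac14$, depending on $\delta$, with the following properties. Let $I=(-\sigma,\sigma)$ and $R_p=\{|s|,|r|<c_0/2\}$.
\begin{enumerate}
\item On $2R_p=\{|s|,|r|<c_0\}$ we have $\cQ e^\perp\cdot e^\perp\ge\delta$ and $\cQ e\cdot e\le C\e^2\omega^2$.
\item There is a smooth map $(s,t)\mapsto(s,X(s,t))$ from $\bar I^2$ into $R_p$, with $X(0,t)=t$, $\frac12\le X_t\le2$ and $|X_s|\le C\omega$, such that in the coordinates $(s,t)$
\begin{equation}\label{strip}
Y=Y(p)+\ell(s+\e^2u^0)\,\ba+\rho v,\quad v\perp\ba,\qquad\cQ=\rho^2(m_0\,ds^2+m_1\,dt^2).
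\end{equation}
Here $m_0\ge0$ and $m_1\ge\delta/4$. With $m=m_0+\mu/\e^2$, we have for all $j\ge0$
\begin{equation}\label{bounds}
|u^0_s|+m+|m_t|\le C_0\omega^2,\qquad|u^0_t|+|\partial_t^jv_s|\le C_j\omega,\qquad|v|+|\partial_t^{j+1}v|\le C_j .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Y=Y(p)+\ell(s+\e^2\su)\ba+\rho\sv$ with $\sv\perp\ba$, as a function of $(s,r)$. Then
\[
\partial_eY=(1+\e^2\su_s)\ba+\e\sv_s,\qquad\partial_{e^\perp}Y=\e\su_r\ba+\sv_r .
\]
For $|s|,|r|\le\frac12$, the mean of $f$ on $B_{\rho/2}(x)$ is at most $C\e^2\omega^2$. We let derivatives fall on $\varphi_\rho$ and use \eqref{f} to get
\[
|\partial_r^j\su_s|+\e^{-2}|\partial_r^j(G_\rho-\Id)|\le C_j\omega^2,\qquad|\partial^j_r\su_r|+|\partial_r^j\sv_s|\le C_j\omega,\qquad|\partial_r^j\sv_r|\le C_j .
\]
The coefficients of $\rho^{-2}\cQ$ in the coordinates $(s,r)$ are
\begin{gather*}
Q_{ss}=\e^{-2}((G_\rho)_{11}-1)-2\su_s-\e^2\su_s^2-|\sv_s|^2,\qquad Q_{rr}=(G_\rho)_{22}-\e^2\su_r^2-|\sv_r|^2,\\
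Q_{sr}=\e^{-1}(G_\rho)_{12}-(1+\e^2\su_s)\su_r-\sv_s\cdot\sv_r .
\end{gather*}
By \eqref{om}, the functions $Q_{ss}$, $Q_{sr}$, $Q_{rr}$ and their $r$-derivatives are bounded by multiples of $\omega^2$, $\omega$, $1$, respectively. Moreover $Q_{rr}=\tr\cQ+O(\e)=1-|\sv_r|^2+O(\e)$, and $\sv_r$ is uniformly $\frac12$-H\"older continuous. This proves (1) for small $c_0$.

Put $\theta=-Q_{sr}/Q_{rr}$ and $m_0=Q_{ss}-Q_{sr}^2/Q_{rr}\ge0$, so that
\[
\rho^{-2}\cQ=m_0\,ds^2+Q_{rr}(dr-\theta\,ds)^2 .
\]
Let $X$ solve $X_s=\theta(s,X)$ with $X(0,t)=t$. We have $|\partial_r^j\theta|\le C_j\omega$ and $\int_I\omega\le C\sqrt\sigma$. For small $\sigma$, Gronwall's lemma gives the stated properties of $X$, together with $|\partial_t^jX|\le C_j$ and $|\partial_t^jX_s|\le C_j\omega$. The chain rule now yields (2).
\end{proof}

The stress vanishes at $p$, and we need it to stay small along the whole strip. Set
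\[
\Sigma=\int_I\max_{|r|\le c_0/2}|S_\rho|\,ds,\qquad\bar D^2=\fint_{R_p}D_\rho^2,\qquad \bar S^2=\fint_{B_\rho(p)}|S|^2 .
\]

\begin{lemma}\label{lem:flux}
We have $\Sigma\le C(\bar S+\ell+\bar D+\bar D^2/\e^2)$.
\end{lemma}

\begin{proof}
Regard $t$ as a function of $x$. Then $\rho X_t\nabla t=e^\perp-\e\theta e$, and $\e|\theta|\le C\sqrt\e$. Lemma~\ref{lem:rel} and \eqref{strip} give $\rho|S_\rho^{1/2}\nabla t|\le CD_\rho$. Put $b=P_\rho^T\ba$. Since $\nabla Y^T\ba=e+O(\sqrt\e)$, Lemma~\ref{lem:rel} then yields, for small $\e$,
\begin{equation}\label{b}
\rho|b\cdot\nabla t|\le CD_\rho|S_\rho|^{1/2},\qquad|S_\rho|\le2\,b\cdot e+CD_\rho^2 .
\end{equation}
Fix $\psi\in C_c^\infty(I)$ with $\psi\ge0$ and $\int\psi=1$, and consider the flux $\Phi(s)=\int\psi(t)\,b\cdot e\,dr$. The means of $|F|^2$ on $B_\rho(p)$ and on the balls $B_{\rho/2}(x)$ are bounded. Hence $|\Phi(0)|\le C\bar S$ and, by \eqref{EL}, $|\dv b|\le C$. From $\Phi'=\ell\int\dv(\psi(t)b)\,dr$ and \eqref{b} we get
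\[
\sup_I|\Phi|\le C\big(\bar S+\ell+\e^{-1}\bar D\,\Sigma^{1/2}\big).
\]
On the other hand, \eqref{b} and the bound $\rho|\nabla S_\rho|\le CD_\rho$ give
\[
\max_{|r|\le c_0/2}|S_\rho|\le C|\Phi(s)|+C\int_{-c_0/2}^{c_0/2}(D_\rho+D_\rho^2)\,dr .
\]
Integrate in $s$ and absorb $\Sigma^{1/2}$ by Young's inequality.
\end{proof}

Fix an integer $\Lambda\ge\max\{8,\sigma^{-4}\}$. We call $p$ \emph{good at scale $\rho$} if $\ell_p(\rho/\Lambda)\le\sigma\ell_p(\rho)$. The spare length of the central curve $t=0$ is measured by
\[
\Ex=\int_I\big(m+|v_s-\langle v_s\rangle|^2\big)(s,0)\,ds .
\]

\begin{lemma}\label{lem:exc}
There is $c_1>0$, depending on $\delta$, such that $\Ex\ge2c_1-C\e-C(\Sigma+\ell)/\e^2$ whenever $p$ is good at scale $\rho$.
\end{lemma}

\begin{proof}
Let $x_\pm$ be the endpoints of the central curve, and let $e'$ be the direction of the segment $\Gamma=[x_-,x_+]$. Let $\ba'$ be a unit vector with $Y(x_+)-Y(x_-)=|Y(x_+)-Y(x_-)|\ba'$. The midpoint of $\Gamma$ is within $\rho/8$ of $p$, so $R(p,e',\sigma\ell,\rho/\Lambda)$ lies within $\rho/4$ of $\Gamma$. Since $\varphi>0$ on $\overline B_{1/3}$ and $p$ is good,
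\begin{align*}
\frac{c\rho^2}{\ell}\le\frac c\rho A_p\Big(\sigma\ell,\frac\rho\Lambda\Big)&\le\int_\Gamma\big((f_{e',\ba'})_\rho+\mu\big)\\&=|x_+-x_-|-|Y(x_+)-Y(x_-)|+\int_\Gamma(q_\rho+\mu).
\end{align*}
Along the central curve we have $|x_s|^2\le|Y_s|^2+\rho^2m_0+2\ell^2q_\rho$. By Jensen's inequality,
\[
|x_+-x_-|^2-|Y(x_+)-Y(x_-)|^2\le|I|\int_I\big(|Y_s-\langle Y_s\rangle|^2+\rho^2m_0+2\ell^2q_\rho\big)\,ds .
\]
The $\ba$-component of $Y_s$ contributes at most $C\rho^2\e^2\int\omega^4\le C\rho^2\e$ to this integral. Since $S\ge0$, we have $q_\rho\le C(|S_\rho|+\ell)$. Finally, $|x_+-x_-|\ge|I|\ell$ and $|I|\mu\le\e^2\Ex$. Combining these estimates gives $c\le C(\Ex+\e+(\Sigma+\ell)/\e^2)$.
\end{proof}

\begin{proposition}\label{prop:3}
The set $\Omega_3\cap U'$ is null.
\end{proposition}

\begin{proof}
Otherwise $|E|>0$ for some $\delta$. Let $\rho_j=\Lambda^{-j}$. By Egorov's theorem we may shrink $E$ so that, along $\rho_j$, both $\e\to0$ and $\cQ(p)\to(g-F^TF)(p)$ uniformly on $E$.

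\emph{Step 1: many points are good.} Monotonicity of $A_p$ gives $\ell_p(\rho/\Lambda)\ge\Lambda^{-3}\ell_p(\rho)$ at every scale. Suppose $p$ is good at exactly $n$ of the scales $\rho_{j_0},\dots,\rho_{j_0+k-1}$. Then
\[
\ell_p(\rho_{j_0+k})\ge\Lambda^{-k/4-3n}\,\ell_p(\rho_{j_0}).
\]
Comparison with \eqref{cap} gives $n\ge k/6-O(1)$ as $k\to\infty$. By Fatou's lemma, for infinitely many $j$ the points of $E$ that are good at scale $\rho=\rho_j$ have measure at least $|E|/7$. We consider only these scales.

\emph{Step 2: selection of the strips.} Since $S=0$ on $E$, Lemma~\ref{lem:avg} gives $\int_E\bar S^2\,dp=o(\rho)$. After discarding a set of measure $o(1)$, we have $\bar S=o(\sqrt\rho)$ uniformly on the good points. By Lemma~\ref{lem:fib}(1) and Lemma~\ref{lem:cover}, we can select among them points whose rectangles $R_p$ are disjoint and have total area at least $c|E|$. Recall that $\int D_\rho^2=o(\rho)$. After discarding rectangles of total area $o(1)$, we therefore also have $\bar D=o(\sqrt\rho)$ uniformly. Lemma~\ref{lem:flux} and \eqref{cap} now give $\Sigma+\ell=o(\sqrt\rho)=o(\e^2)$. By Lemma~\ref{lem:exc}, $\Ex\ge c_1$ in each remaining rectangle when $\rho$ is small.

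\emph{Step 3: the gain.} On each strip $\bar I^2$ we replace $G_\rho$ by $G_\rho+\mu\Id$. This costs at most
\[
C\big(\mu(\Sigma+\ell)+\mu^2\big)\ell\rho=(C\kappa^2+o(1))\,\ell\rho^2 .
\]
By \eqref{strip},
\[
G_\rho+\mu\Id-\cC(Y)\ge\rho^2\big(m\,ds^2+\tfrac\delta4dt^2\big).
\]
Lemma~\ref{lem:strip} then provides an admissible modification of $Y$ in the strip that increases the volume by at least $\eta_0\ell\rho^2$. Here $\eta_0>0$ depends on $\delta$ but not on $\kappa$. Choose $\kappa$ so small that the net gain in each strip is at least $c\ell\rho^2$. The total gain is then at least $c|E|\rho$, which contradicts Lemma~\ref{lem:avg}.
\end{proof}

\section{Existence of minimizers}\label{sec:ex}

\begin{theorem}\label{thm:main}
Let $\Pi\ne0$, and let $M,g,\bA,y_0$ be as in Section~\ref{sec:prob}.
\begin{enumerate}
\item[(a)] Every minimizer $(y,G)$ of $\cJ$ satisfies $G=\nabla y^T\nabla y$ almost everywhere.
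\item[(b)] The energy $\cI$ attains its minimum on $\mathcal A$, and $\min\cI=\min\cJ$. Every minimizer $y$ is a weak solution of
\[
-\dv(\nabla y\,S)=\Pi\,\partial_1y\times\partial_2y,\qquad S=\bA(\nabla y^T\nabla y-g)\ge0 .
\]
\item[(c)] Every minimizing sequence of $\cI$ has a subsequence that converges strongly in $W^{1,4}$ to a minimizer.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{(a)} Replacing $y$ and $y_0$ by their opposites changes the sign of $V$, so we may assume $\Pi>0$. Countably many discs $U'$ cover the interior of $M$. The claim follows from Propositions~\ref{prop:1}, \ref{prop:2} and~\ref{prop:3}.

\emph{(b)} We have $\inf\cI\ge\min\cJ$, and by (a) a minimizer $(y,G)$ of $\cJ$ satisfies $\cI(y)=\min\cJ$. Hence $y$ minimizes $\cI$ if and only if $(y,\cC(y))$ minimizes $\cJ$. The equations are \eqref{EL}.

\emph{(c)} Let $(y_n)$ be a minimizing sequence of $\cI$. By (b), the pairs $(y_n,\cC(y_n))$ form a minimizing sequence of $\cJ$. A subsequence converges weakly to a minimizer, which by (a) has the form $(y,\cC(y))$. Since $V$ is weakly continuous, the elastic energies converge. As $w$ is quadratic and positive definite, $\cC(y_n)\to\cC(y)$ in $L^2$. Taking traces gives $\|\nabla y_n\|_{L^4}\to\|\nabla y\|_{L^4}$, and uniform convexity gives strong convergence.
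\end{proof}

\begin{remark}
The assumption $\Pi\neq0$ is necessary. Let $M\subset\R^2$, $g=\Id$, $\bA=\Id$, $\Pi=0$ and $y_0=(2x_1,x_2/2,0)$. Apply \eqref{breg} with $F=\nabla y_0$, $G=\mathrm{diag}(4,1)$ and $S=\mathrm{diag}(3,0)$. It gives $\cI\ge\frac94|M|$, and fine zigzags in $x_2$ approach this value. Equality would force both $y=y_0$ and $\cC(y)=G$, so there is no minimizer.
\end{remark}

\begin{remark}
All the competitors used above converge uniformly to $y$. So (a) also holds for local minimizers in the uniform norm: no such tension field has a wrinkled set of positive area. We do not impose injectivity, and we make no claim about regularity or about energies that are not quadratic in the strain.
\end{remark}

\appendix
\section{Technical results}

The first lemma says that a thin strip with spare length and transversal slack can always enclose more volume.

\begin{lemma}\label{lem:strip}
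Given $\delta,\sigma,c_1$ and $(C_j)$, there is $\eta_0>0$ with the following property. Let $\e=\rho/\ell\le\eta_0$, and let $\omega$ be continuous and satisfy \eqref{om}. Let $Y$, of the form \eqref{strip}, and $m\ge0$ be smooth on $\bar I^2$ and satisfy \eqref{bounds} and $\Ex\ge c_1$. Then there is $Z\in C^1(\bar I^2;\R^3)$, vanishing on the boundary, such that
\begin{equation}\label{adm}
\cC(Y+Z)-\cC(Y)\le\rho^2\big(m\,ds^2+\tfrac\delta4dt^2\big)
\end{equation}
and $V(Y+Z)-V(Y)\ge\eta_0\ell\rho^2$.
\end{lemma}

\begin{proof}
\emph{Step 1: expansions.} Identify the plane orthogonal to $\ba$ with $\R^2$ so that $\ba\times z=z^\perp$. We take $Z=\ell\e^2u\,\ba+\rho z$. Call $(u,z)$ \emph{$\eta$-small} if
\[
|z_t|\le\eta,\qquad|z_s|+|u_t|\le\eta\omega,\qquad|u_s|\le\eta\omega^2 .
\]
Put
\[
\alpha=2u_s+2v_s\cdot z_s+|z_s|^2,\qquad\gamma=u_t+v_s\cdot z_t+v_t\cdot z_s+z_s\cdot z_t .
\]
For $\eta\le1$, by \eqref{om} and \eqref{bounds}, the coefficients of $\rho^{-2}(\cC(Y+Z)-\cC(Y))$ are
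\[
\Delta_{ss}=\alpha+O(\e|u_s|),\qquad\Delta_{st}=\gamma+O(\e|u_t|+\e|u_s|/\omega),\qquad\Delta_{tt}=O(\eta+\e).
\]
For small $\eta$ and $\e$, condition \eqref{adm} therefore follows from $\Delta_{ss}+\frac8\delta\Delta_{st}^2\le m$. By \eqref{vol},
\[
V(Y+Z)-V(Y)=\ell\rho^2\big(\cV(z)+O(\e^2)\big),\qquad\cV(z)=\iint z\cdot(v_t+\tfrac12z_t)^\perp\,ds\,dt .
\]
With $K=16/\delta$, we measure the violation of the constraint by
\[
\cE=\alpha+K\gamma^2,\qquad\beta(s)=\max_t\cE^+,\qquad\cP(u,z)=\int_I\beta\,ds .
\]

\emph{Step 2: spare length pays for violations.} Let $\xi(s)$ vanish at $\pm\sigma$ and satisfy $\xi'=\langle v_s\rangle-v_s$ on $t=0$. The integral of $m-2v_s\cdot\xi'$ over $t=0$ is at least $\Ex$. By \eqref{bounds} we can fix $\sigma'>0$ so that
\[
h(s)=\min_{|t|\le\sigma'}(m-2v_s\cdot\xi')\quad\text{satisfies}\quad\int_Ih\ge c_1/2 .
\]
Let $J\subset(-\sigma',\sigma')$ be an interval. Let $(u,z)$ be smooth and $\eta$-small, with $\e\le\eta$, and let it vanish for $s=\pm\sigma$ and for $t$ outside the middle half of $J$. Take $\phi\in C_c^\infty(J;[0,1])$ equal to $1$ on that half; note that $\phi'^2\le C_J\phi$. Set
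\[
a=\frac{4\cP}{c_1}+\sqrt\e\le C\sqrt\eta,\qquad k=ah-\beta-\frac{c_1}{12}a\omega^2 .
\]
Then $\int_Ik\ge0$. Let $\bar u(s)$ vanish at $\pm\sigma$ and satisfy $2\bar u'=k-\langle k\rangle\le k$. We have $|\bar u|\le Ca$ and $|\bar u'|\le C\sqrt\eta\,\omega^2$.

Consider the corrected pair $(u+\phi\bar u,\,z+a\phi\xi)$. It is $C_J\sqrt\eta$-small, and its $\gamma$ differs from the original one by at most $C_Ja\sqrt\phi\,\omega$. Since $\cE\le\phi\beta$ and $\e\le a\sqrt\eta$, it satisfies
\[
\Delta_{ss}+\tfrac8\delta\Delta_{st}^2\le\phi\,\big(\beta+2\bar u'+2a\,v_s\cdot\xi'+C_J\sqrt\eta\,a\,\omega^2\big)\le a\phi\,m\le m ,
\]
provided $\eta\le\eta(J)$. So \eqref{adm} holds. Because $\phi=1$ on the support of $z$,
\[
\cV(z+a\phi\xi)-\cV(z)=a\iint\phi\,\xi\cdot v_t^\perp .
\]

Now suppose that the lemma fails. Then there is a sequence of data with $\e_n\to0$ for which the best volume increase under \eqref{adm} is $o(\ell_n\rho_n^2)$. By the above, for every $J$ and all $\eta(J)$-small pairs $(u_n,z_n)$ supported as before,
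\begin{equation}\label{star}
\limsup_n\Big[\cV_n(z_n)-C|J|\,\|\partial_tv_n\|_{L^\infty(I\times J)}\,\cP_n(u_n,z_n)\Big]\le0,
\end{equation}
with $C$ independent of $J$. By \eqref{bounds} we may assume that $v_n\to v$ uniformly, together with all $t$-derivatives. Then $\partial_sv_n(\cdot,t)\rightharpoonup v_s(\cdot,t)$ in $L^2(I)$ for each $t$.

If $v_t\equiv0$ for $|t|<\sigma'$, the pair $u=0$, $z=\psi\,(\cos t,-\sin t)$ with a small bump $\psi$ contradicts \eqref{star}, since $\cV(z)=\frac12\iint\psi^2$. So we may assume that $v_t\neq0$ at some point with $|t|<\sigma'$.

\emph{Step 3: the limit is an equilibrium, with no defect.} For $\zeta(s)$ vanishing at $\pm\sigma$, put
\[
L^n_t(\zeta)=\int_I\partial_sv_n\cdot\zeta'\,ds,\qquad H^n_t(\zeta)=\int_I\zeta\cdot(\partial_tv_n)^\perp\,ds ,
\]
and define $L_t,H_t$ in the same way from $v$. We claim that for $|t_0|<\sigma'$ there are no smooth $\zeta_n$ with $|\zeta_n'|\le C\omega_n$ such that, along a subsequence,
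\begin{equation}\label{first}
L^n_{t_0}(\zeta_n)\le o(1),\qquad H^n_{t_0}(\zeta_n)\ge c>0 .
\end{equation}
Suppose there are. Let $J=(t_0-\nu,t_0+\nu)$, and let $\psi(t)\in[0,1]$ be smooth, supported in the middle half of $J$, with $\int\psi\ge\nu/2$. Let $\bar u_n$ vanish at $\pm\sigma$, with
\[
\bar u_n'=L^n_{t_0}(\zeta_n)/|I|-\partial_sv_n(\cdot,t_0)\cdot\zeta_n' .
\]
For the pair $a\psi(t)(\bar u_n,\zeta_n)$ with $a$ small, \eqref{bounds} gives
\[
\cP_n\le Ca\nu+C_\nu a^2+o(1),\qquad\cV_n\ge\tfrac12a\nu(c-C\nu).
\]
This contradicts \eqref{star} if first $\nu$ and then $a$ is small. The claim follows.

Choose $\zeta_0\in C_c^\infty(I;\R^2)$ and an interval $J_0\subset(-\sigma',\sigma')$ on which $H_t(\zeta_0)>0$. By the claim, $L_t(\zeta)\le0$ implies $H_t(\zeta)\le0$. Hence $H_t=T(t)L_t$ on $J_0$, where $T=H_t(\zeta_0)/L_t(\zeta_0)$ is positive and smooth. In other words,
\begin{equation}\label{eq}
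T(t)\,v_{ss}=-v_t^\perp\qquad\text{in }I\times J_0 .
\end{equation}
All $t$-derivatives of $v$ are continuous, so \eqref{eq} shows that $v$ is smooth there.

Next fix $t\in J_0$ and $0\le\psi\in C_c^\infty(I)$, and let $d_n=(v_n-v)(\cdot,t)$. Since $d_n\to0$ uniformly, we have
\[
L^n_t(\psi d_n)=\int\psi|d_n'|^2+o(1),\qquad H^n_t(\psi d_n)\to0 .
\]
If $\int\psi|d_n'|^2$ did not tend to zero, then $\zeta_n=a\zeta_0-\psi d_n$ with small $a>0$ would satisfy \eqref{first}. So $d_n'\to0$ in $L^2_{\rm loc}(I)$ for each $t\in J_0$. Using $|\partial_t\partial_sv_n|\le C\omega_n$ and a finite net of values of $t$, we obtain
\[
\int_{I'}\max_{t\in J'}|\partial_sv_n-v_s|^2\,ds\to0\qquad\text{for all }I'\Subset I,\ J'\Subset J_0 .
\]
Consequently $\cP_n(u,z)\to\cP(u,z)$ for every fixed smooth pair compactly supported in $I\times J_0$, where $\cP$ is now computed from $v$.

\emph{Step 4: the equilibrium is unstable.} Take $0\ne\psi\in C_c^\infty(I\times J_0)$, supported where $v_t\ne0$ and with $t$ in the middle half of $J_0$. With $\hat u=u+v_s\cdot z$, equation \eqref{eq} gives
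\[
\alpha=2\hat u_s+\tfrac2T\,z\cdot v_t^\perp+|z_s|^2,\qquad\gamma=\hat u_t-v_{st}\cdot z+v_t\cdot z_s+z_s\cdot z_t .
\]
For a large frequency $k$, put $\psi_1=T|v_t|^{-2}(|v_t|^2\psi_s)_s$ and
\[
z_1=\psi\cos(kt)\,v_t+k^{-1}\psi_1\sin(kt)\,v_t^\perp,\qquad\hat u_1=-k^{-1}|v_t|^2\psi_s\sin(kt).
\]
Then $T\hat u_{1,s}+z_1\cdot v_t^\perp=0$, and
\[
\gamma_1:=\hat u_{1,t}-v_{st}\cdot z_1+v_t\cdot z_{1,s}=O(1/k).
\]
Define
\[
z_2=-\frac{T}{2|v_t|^2}\big(|z_{1,s}|^2+K\gamma_1^2\big)v_t^\perp,\qquad \hat u=a\hat u_1,\qquad z=az_1+a^2z_2 .
\]
For fixed $k$ and $a\to0$ we have $\cE=O(a^3)$, hence $\cP=O(a^3)$. Since $\iint z_1\cdot v_t^\perp=-\iint T\hat u_{1,s}=0$, we also have
\begin{equation}\label{second}
\cV(z)=\frac{a^2}2\iint\big(z_1\cdot z_{1,t}^\perp-T|z_{1,s}|^2-TK\gamma_1^2\big)+O(a^3).
\end{equation}
Let $k\to\infty$ and integrate by parts in $s$. This gives
\begin{align*}
\iint z_1\cdot z_{1,t}^\perp&\to\iint T|v_t|^2\psi_s^2+\frac12\iint\psi^2\,v_t\cdot v_{tt}^\perp,\\
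\iint T|z_{1,s}|^2&\to\frac12\iint T|v_t|^2\psi_s^2-\frac12\iint T\psi^2\,v_t\cdot v_{sst}.
\end{align*}
Differentiating \eqref{eq} in $t$ and using $v_t\cdot v_{ss}=0$, we find $v_t\cdot v_{tt}^\perp=-Tv_t\cdot v_{sst}$. So the integral in \eqref{second} tends to $\frac12\iint T|v_t|^2\psi_s^2>0$. Fix $k$ large and then $a$ small. The pair $(u,z)$ is $\eta(J_0)$-small and has $\cV\ge ca^2$ and $\cP\le Ca^3$. This contradicts \eqref{star}.
\end{proof}

The second lemma is a Vitali-type selection. It holds because the form $\cQ$ forces intersecting rectangles to be nearly parallel.

\begin{lemma}\label{lem:cover}
Let $E\subset\R^2$ be bounded and measurable. To each $p\in E$ attach a rectangle $R_p=R(p,e_p,c_0\ell_p/2,c_0\rho/2)$ with $\rho\le\ell_p\le1$. Suppose that a matrix field $\cQ\ge0$ satisfies, for every $p$,
\[
\cQ e_p^\perp\cdot e_p^\perp\ge c\ \text{ on }2R_p,\qquad\int_{2R_p}\cQ e_p\cdot e_p\le C\rho^3/\ell_p .
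\]
Then some disjoint subfamily has total area at least $c'|E|$, where $c'$ depends only on $c_0,c,C$.
\end{lemma}

\begin{proof}
Let $R_p$ meet $R_{p'}$, with $\ell_{p'}\le2\ell_p$, and let $\vartheta$ be the angle between $e_p$ and $e_{p'}$. The intersection $2R_p\cap2R_{p'}$ contains a rectangle of half-width $c_0\rho/8$ and half-length $\frac{c_0}8\min\{\ell_{p'},\rho/|\sin\vartheta|\}$. On it,
\[
c\sin^2\vartheta\le2\,\cQ e_p\cdot e_p+2\,\cQ e_{p'}\cdot e_{p'} .
\]
Integration gives $|\sin\vartheta|\le C\rho/\ell_{p'}$, and hence $p'\in R(p,e_p,C\ell_p,C\rho)$.

Now select rectangles one at a time. At each stage, among the rectangles disjoint from those already chosen, take one whose length is at least half the supremum. The process stops, since each area is at least $c_0^2\rho^2$. By the first part, the selected rectangles, enlarged by a fixed factor, cover $E$.
\end{proof}

\end{document}
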